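\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[british]{babel}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sV}{\mathscr{V}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
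\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title[Theta functions and slope-semistable sheaves]{Theta functions and compact moduli of slope-semistable sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Greb and Toma constructed a projective moduli space for slope-semistable sheaves on a multipolarised projective manifold and characterised it by a universal property. We give a short proof of their theorem. The main step defines theta functions on all families of torsion-free sheaves, by moving a complete intersection curve and applying Hartogs' theorem on the smooth space that parametrises the curves. These functions yield the semiampleness of the determinant line bundle, the openness of semistability, and Langton's theorem. The proof also shows that the restriction to weakly normal parameter spaces can be relaxed to reduced ones.
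\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The slope of a sheaf can be read off from its restriction to a curve. Le~Potier \cite{LP92} and Jun Li \cite{Li93} used this to give an algebraic construction of the Donaldson--Uhlenbeck compactification for a projective surface: restriction to curves produces sections of a determinant line bundle, and these sections define the moduli space, cf.~\cite[Chap.~8]{HL}.

From dimension three on, a flat family of torsion-free sheaves may cease to be flat when it is restricted to a curve. Greb and Toma \cite{GT17} overcame this difficulty for families over weakly normal varieties. They measure slopes against a product $H_1\cdots H_{n-1}$ of possibly different ample divisors, as their study of wall-crossing requires. The purpose of this paper is to prove their theorem by a shorter route.

\subsection{Main result}
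Let $X$ be a complex projective manifold of dimension $n\ge2$, with ample divisors $H_1,\dots,H_{n-1}$ and a point $x$. Fix a class $c\in K(X)_{num}$ of rank $r>0$ and a line bundle $\Lambda$ with $c_1(\Lambda)=c_1(c)$. A sheaf is \emph{semistable} if it is torsion-free and has no subsheaf of larger slope, the slope being $\mu(F)=c_1(F)H_1\cdots H_{n-1}/\rk F$. In $K(X)$ we put
\[
h_i=1-[\sO_X(-H_i)],\qquad h=h_1\cdots h_{n-1},\qquad u=-rh+\chi(c\cdot h)[\sO_x].
\]
For a weakly normal variety $B$, let $\underline M^{\mu ss}(B)$ be the set of isomorphism classes of $B$-flat families $\sE$ whose fibres are semistable of class $c$ and determinant $\Lambda$. Each such family has a determinant line bundle $\lambda_\sE(u)$ on $B$.

\begin{mainthm}[Greb--Toma]
There are a weakly normal projective variety $M$, an ample line bundle $\sO_M(1)$, an integer $N>0$, and a natural transformation $\underline M^{\mu ss}\to\Hom(\,\cdot\,,M)$, $\sE\mapsto\Phi_\sE$, such that the following holds.
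\begin{enumerate}
\item For all $\sE$ we have $\Phi_\sE^*\sO_M(1)\cong\lambda_\sE(u)^{\otimes N}$.
\item Suppose that a projective variety $M'$, an ample line bundle $\sO_{M'}(1)$, a natural number $N'$, and a natural transformation $\sE\mapsto\Phi'_\sE$ also satisfy \textup{(1)}. Then $N$ divides $N'$, there is a unique morphism $\psi\colon M\to M'$ with $\psi\circ\Phi_\sE=\Phi'_\sE$ for all $\sE$, and $\psi^*\sO_{M'}(1)\cong\sO_M(N'/N)$.
\end{enumerate}
These two properties determine $(M,\sO_M(1),N)$ up to isomorphism.
\end{mainthm}

The condition $\psi\circ\Phi_\sE=\Phi'_\sE$ is implicit in the statement given in \cite{GT17}. Without it, one could compose $\psi$ with any polarised automorphism of $M'$.

Greb and Toma ask whether weak normality can be relaxed. Our proof shows that the theorem remains true for the functor defined on all reduced separated schemes of finite type, with a projective variety $M$ that is no longer claimed to be weakly normal; see Remark~\ref{rem:reduced}.

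\subsection{Method of proof and earlier work}
In \cite{GT17}, the universal family is cut down to a fixed curve, one hypersurface at a time. At each stage the determinant line bundles are compared, and the locus where flatness fails is kept in good position with respect to a stratification of the parameter space. Sections are imported from the GIT construction of the moduli space on the curve, and are then extended across the non-flat locus using weak normality. Compactness and finite generation are obtained by appeal to the proofs in \cite{Langton} and \cite[Sect.~8.2]{HL}. Pavel's construction for pure sheaves \cite{Pav21} replaces the finite generation argument by an equivariant Stein factorisation, but retains the same restriction and extension procedure.

Here we let the curve move. A complete intersection curve together with a vector bundle on it deforms over a smooth variety $T$. For a family over $B$, the usual theta function is defined on the open subset of $B\times T$ where the restricted sheaves are flat. The complement has codimension at least two in \emph{every} slice $\{b\}\times T$. Hence the theta function extends, however singular $B$ may be. No stratification, stepwise comparison of line bundles, or GIT is needed.

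This construction does not require the fibres to be semistable, and so it also gives compactness. Over a complete curve, a non-zero theta function forces $\deg\lambda_\sE(u)\ge0$, whereas an elementary modification at an unstable fibre lowers this degree. Langton's theorem and the openness of semistability follow in a few lines. Finally, $M$ is the Stein factorisation of the map given by finitely many theta functions, and its universal property comes from a single descent lemma.

We quote three results on semistability. Boundedness and the restriction theorem are inputs to \cite{GT17} as well. The third is Faltings' criterion for bundles on a curve, which takes the place of the moduli space on the curve.

Several of the ideas have precedents. The use of theta functions instead of GIT, including their use for semistable reduction, belongs to Faltings' treatment of bundles on curves \cite{Fal93}; see also \cite{Ses93,Hei10}. Tajakka \cite{Taj23} applied such functions on surfaces, and Pavel and Tajakka \cite{PT25} applied related ones on threefolds. Moving the test curve and extending by depth is modelled on the construction of Chow divisors by Fogarty \cite{Fog69} and Knudsen--Mumford \cite{KM76}. The elementary modifications are Langton's \cite{Langton}. The Stein factorisation is an elementary version of the one in \cite{Pav21}, and the idea of finding $N$ through the injectivity of a pullback map on Picard groups is taken from \cite{GT17}.

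\subsection{Outline of the paper}
Section~\ref{sect:prelim} collects the results we quote and a relative form of Hartogs' theorem. Theta functions are constructed in Section~\ref{sect:theta}. In Section~\ref{sect:moduli} we deduce compactness, construct $M$, and prove its universal property.

\section{Preliminaries}\label{sect:prelim}

A \emph{variety} is a reduced separated scheme of finite type over $\C$, possibly reducible. Points are closed unless stated otherwise. We fix a very ample line bundle $\sO_X(1)$. A \emph{family} over a variety $B$ is a $B$-flat coherent sheaf on $B\times X$ whose fibres are torsion-free of class $c$ and determinant $\Lambda$. It is \emph{semistable} if all its fibres are. The projections of $B\times X$ to $B$ and $X$ are denoted by $p$ and $q$.

In any flat family of sheaves on $X$, torsion-freeness is an open condition \cite[Prop.~2.3.1]{HL}, the numerical class is locally constant, and having determinant $\Lambda$ is a closed condition. The integral Chern classes are locally constant too, so one may prescribe them as well without changing anything below.

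\subsection{Determinant line bundles}\label{subsect:det}
A perfect complex $\sK$ has a determinant line bundle, whose formation commutes with derived pullback \cite{KM76}. Suppose that $\sK$ is locally represented by a map $d\colon\sK^0\to\sK^1$ of free modules of equal rank. Then the local determinants $\det d$ glue to the \emph{canonical section} of $(\det\sK)^{-1}$. It commutes with pullback and is non-zero exactly where $d$ is invertible.

A family $\sE$ is a perfect complex on $B\times X$, and
\[
\lambda_\sE(v)=\det Rp_*(\sE\otimes^Lq^*v)
\]
defines a homomorphism $K(X)\to\Pic(B)$ that commutes with base change. Twisting $\sE$ by a line bundle $A$ from $B$ multiplies $\lambda_\sE(v)$ by $A^{\otimes\chi(c\cdot v)}$, see \cite[Lem.~8.1.2]{HL}. We write $\sL_\sE=\lambda_\sE(u)$. Since $\chi(c\cdot u)=0$, such twists do not change $\sL_\sE$.

For a sheaf $Q$ of positive rank, Riemann--Roch gives $\chi([Q]\cdot h)=\rk(Q)(\mu(Q)+\chi(h))$. Therefore
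\begin{equation}\label{eq:RR}
\chi([Q]\cdot u)=r\rk(Q)\bigl(\mu(c)-\mu(Q)\bigr).
\end{equation}

\subsection{Results on semistability}

\begin{thm}[Restriction to curves]\label{thm:restriction}
Let $F$ be a semistable sheaf on $X$. There are very ample multiples $a_iH_i$ and divisors $D_i\in|a_iH_i|$ such that $C=D_1\cap\dots\cap D_{n-1}$ is a smooth connected curve, $F$ is locally free along $C$, and $F|_C$ is semistable.
\end{thm}

This is Langer's restriction theorem \cite[Thm.~5.2 and Cor.~5.4]{Lan04}, applied $n-1$ times to general divisors of large degree.

\begin{thm}[Faltings' criterion, \cite{Fal93,Ses93}]\label{thm:Faltings}
For every semistable vector bundle $F$ on a smooth connected projective curve $C$ there is a vector bundle $G\ne0$ on $C$ with $H^0(C,F\otimes G)=H^1(C,F\otimes G)=0$.
\end{thm}

\begin{thm}[Boundedness]\label{thm:bounded}
The semistable sheaves of class $c$ on $X$ form a bounded set.
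\end{thm}

For arbitrary $H_1,\dots,H_{n-1}$ this is contained in the case $d=n$ of \cite[Thm.~1.4]{PRT24}.

\begin{rem}
Theorem~\ref{thm:bounded} also follows from two results of Langer. By \cite[Thm.~3.1]{Lan04}, for a tuple $(A_1,\dots,A_{n-1})$ of very ample divisors, the maximal slope of the restriction of a torsion-free sheaf to a general member of $|A_1|$ is bounded in terms of the maximal slope and the numerical invariants of the sheaf. By \cite[Thm.~4.4]{Lan04}, pure sheaves on the fibres of a polarised projective family form a bounded set once the Hilbert polynomial is fixed and the maximal slope is bounded above.

Call a tuple \emph{good} if its maximal slope is bounded on the sheaves $F$ of Theorem~\ref{thm:bounded}. Very ample multiples of the $H_i$ form a good tuple. Given a good tuple, restrict each $F$ to a general surface cut out by $A_1,\dots,A_{n-2}$. By the two results, these restrictions form a bounded set, so their maximal slopes with respect to $H=\sO_X(1)$ are bounded. Thus $(A_1,\dots,A_{n-2},H)$ is good. Permuting and repeating, we find that $(H,\dots,H)$ is good, and the second result applies on $X$.
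\end{rem}

\subsection{Extension of sections on a product}

\begin{lemma}[Relative Hartogs theorem]\label{lem:Hartogs}
Let $B$ be a variety and $T$ a smooth irreducible variety. Let $Z\subset B\times T$ be a closed subset that has codimension at least two in each slice $\{b\}\times T$. Then, for any line bundle on $B\times T$, every section defined outside $Z$ extends uniquely to $B\times T$.
\end{lemma}

\begin{proof}
Fibre dimension is a constructible function, so the hypothesis also holds over the non-closed points of $B$. Let $z\in Z$ be any scheme point, with image $\beta\in B$. The projection to $B$ is flat and its fibre $T_\beta$ is regular. By \cite[6.3.1]{EGA},
\[
\depth\sO_{B\times T,z}=\depth\sO_{B,\beta}+\dim\sO_{T_\beta,z}\ge2.
\]
Sections extend uniquely across a closed set along which the depth is at least two \cite[5.10.5]{EGA}.
\end{proof}

\section{Theta functions for families of torsion-free sheaves}\label{sect:theta}

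\begin{defi}
A \emph{test pair} $(C,G)$ consists of a smooth connected curve $C$, cut out as a scheme by very ample divisors $D_i\in|a_iH_i|$, $1\le i\le n-1$, and a vector bundle $G$ on $C$ such that $\chi(c\cdot[G])=0$ and $\rk G$ is a positive multiple of $r$. Here $[G]$ denotes the class of $G$ in $K(X)$. The \emph{level} of the pair is the positive integer $k=a_1\cdots a_{n-1}\rk(G)/r$.
\end{defi}

\subsection{Moving the curve}

\begin{lemma}[Deforming a test pair]\label{lem:deform}
Let $(C,G)$ be a test pair. There are a smooth irreducible variety $T$, a smooth projective family of curves $\sC\subset T\times X$, and a vector bundle $\sG$ on $\sC$, such that $(C,G)$ is the fibre of $(\sC,\sG)$ over some $t_0\in T$ and the projection $e\colon\sC\to X$ is flat.
\end{lemma}

\begin{proof}
Let $\Pi\subset\prod_i|a_iH_i|$ be the open set of tuples that cut out a smooth curve. The universal curve $\sC_\Pi$ is flat over $X$, since it is open in a bundle of products of projective spaces over $X$.

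Choose $m$ with $H^1(C,G(m))=0$ and an exact sequence
\[
0\to G'\to\sO_C(-m)^{\oplus l}\to G\to0.
\]
As $\Ext^2$ vanishes on $C$, the group $\Ext^1_C(G',G)$ is a quotient of $H^1(C,G(m))^{\oplus l}=0$. Hence the relative Quot scheme of $\sO(-m)^{\oplus l}$ on $\sC_\Pi/\Pi$ is smooth over $\Pi$ at the point $t_0$ given by $G$, see \cite[Prop.~4.4.4]{Ser06}. Let $T$ be a connected neighbourhood of $t_0$ that is smooth over $\Pi$ and over which the universal quotient $\sG$ is locally free. Then $\sC=T\times_\Pi\sC_\Pi$ is flat over $\sC_\Pi$, and hence over $X$.
\end{proof}

For each test pair we fix one such deformation.

\subsection{A class computation}

\begin{lemma}[The determinant line bundle of a test pair]\label{lem:class}
If $(C,G)$ has level $k$, then $\lambda_\sE([G])^{-1}\cong\sL_\sE^{\otimes k}$ for every family $\sE$.
\end{lemma}

\begin{proof}
Let $K_{\le d}\subset K(X)$ be generated by the sheaves of dimension at most $d$. A vector bundle is generically trivial on each irreducible subvariety. Hence $h_iK_{\le d}\subset K_{\le d-1}$, and $[G]\equiv\rk(G)[\sO_C]$ modulo $K_{\le0}$. In particular $h_ih\in K_{\le0}$ for all $i$, and the Koszul resolution of $\sO_C$ gives
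\[
[G]\equiv\rk(G)\prod_i\bigl(1-(1-h_i)^{a_i}\bigr)\equiv krh\equiv-ku\pmod{K_{\le0}}.
\]
So $[G]+ku=\sum m_j[\sO_{y_j}]$ for some points $y_j\in X$. Applying $\chi(c\cdot{-})$ shows that $\sum m_j=0$.

The base $B$ of $\sE$ is reduced, so the seesaw principle gives $\det\sE\cong p^*A\otimes q^*\Lambda$ for some $A\in\Pic(B)$. Thus $\lambda_\sE([\sO_y])\cong(\det\sE)|_{B\times\{y\}}\cong A$ for every $y\in X$, and $\lambda_\sE([G]+ku)$ is trivial.
\end{proof}

\subsection{Construction of theta functions}
The next theorem is the central step of the proof.

\begin{thm}[Theta functions]\label{thm:theta}
Let $(C,G)$ be a test pair of level $k$. To every family $\sE$ over a variety $B$ one can assign a section $\theta_\sE\in H^0(B,\sL_\sE^{\otimes k})$ with the following properties.
\begin{enumerate}
\item[(i)] Whether $\theta_\sE(b)$ vanishes depends only on the isomorphism class of the sheaf $\sE_b$, and not on the family containing it.
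\item[(ii)] If $\sE_b$ is locally free along $C$ and $\sE_b|_C\otimes G$ has no cohomology, then $\theta_\sE(b)\ne0$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: a line bundle on $B\times T$.} In the notation of Lemma~\ref{lem:deform}, consider the smooth projective family of curves $\pi\colon B\times\sC\to B\times T$ and the sheaf
\[
\sH=(\mathrm{id}_B\times e)^*\sE\otimes\mathrm{pr}_\sC^*\sG.
\]
Since $e$ is flat, the pullback of $\sE$ agrees with the derived pullback, and $\sH$ is perfect and $B$-flat. The complex $\sK=R\pi_*\sH$ is therefore perfect, and its formation commutes with derived base change. Put $\sD=(\det\sK)^{-1}$. The projection formula and Lemma~\ref{lem:class} give
\begin{equation}\label{eq:D}
\sD|_{B\times\{t_0\}}\cong\lambda_\sE([G])^{-1}\cong\sL_\sE^{\otimes k}.
\end{equation}
Likewise, $\sK$ has rank $\chi(c\cdot[G])=0$ along $B\times\{t_0\}$, and hence everywhere.

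\emph{Step 2: the non-flat locus.} Let $Z\subset B\times T$ be the image of the closed set where $\sH$ is not flat over $B\times T$. It is closed because $\pi$ is proper. By the fibrewise criterion for flatness \cite[11.3.10]{EGA}, its slice $Z_b\subset T$ is the set over which $\sH_b=e^*\sE_b\otimes\sG$ is not $T$-flat.

The torsion-free sheaf $\sE_b$ embeds into a vector bundle on $X$. As $e$ is flat, $\sH_b$ embeds into a vector bundle on $\sC$, and this bundle is $T$-flat. Over a field or a discrete valuation ring, submodules of flat modules are flat. Hence $Z_b$ contains no scheme point of codimension at most one in $T$.

\emph{Step 3: the section.} Outside $Z$, the sheaf $\sH$ is a flat family of sheaves on curves. So there $\sK$ is locally represented by a map of free modules of equal rank in degrees $0$ and $1$, and $\sD$ has its canonical section. By Step~2 and Lemma~\ref{lem:Hartogs}, this section extends to a section $\Theta_\sE$ on $B\times T$. Let $\theta_\sE$ be the restriction of $\Theta_\sE$ to $B\times\{t_0\}$, transported by any isomorphism \eqref{eq:D}.

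The restriction of $\Theta_\sE$ to $\{b\}\times T$ and the section $\Theta_{\sE_b}$ built from the single sheaf $\sE_b$ agree on the dense set $T\setminus Z_b$. They therefore agree at $t_0$, which proves (i). In the situation of (ii), the point $(b,t_0)$ lies outside $Z$, and the canonical section does not vanish there.
\end{proof}

By (i), once a test pair is given, the condition $\theta(F)\ne0$ makes sense for any torsion-free sheaf $F$ of class $c$ and determinant $\Lambda$.

\begin{cor}[Non-vanishing]\label{cor:nonvanishing}
If such a sheaf $F$ is semistable, then $\theta(F)\ne0$ for some test pair.
\end{cor}

\begin{proof}
Choose $C$ by Theorem~\ref{thm:restriction}, and choose $G$ for $F|_C$ by Theorem~\ref{thm:Faltings}. Then $(C,G^{\oplus r})$ is a test pair, and Theorem~\ref{thm:theta}(ii) applies.
\end{proof}

\section{The projective moduli space}\label{sect:moduli}

\subsection{Openness and compactness via theta functions}

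\begin{lemma}[Degrees over a complete curve]\label{lem:degree}
Let $\sE$ be a family over a smooth connected projective curve $B$, and let $b\in B$.
\begin{enumerate}
\item[(i)] If $\theta(\sE_b)\ne0$ for some test pair, then $\deg\sL_\sE\ge0$.
\item[(ii)] If $\sE_b$ is not semistable, then there is a family $\sE'$ that agrees with $\sE$ over $B\setminus\{b\}$ and satisfies $\deg\sL_{\sE'}<\deg\sL_\sE$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), a positive power of $\sL_\sE$ has the non-zero section $\theta_\sE$.

For (ii), choose a torsion-free quotient $Q=\sE_b/F$ with $\mu(Q)<\mu(c)$, and let $\sE'$ be the kernel of $\sE\to\sE_b\to Q$. It is $B$-flat, being a subsheaf of $\sE$. There is an exact sequence $0\to Q\to\sE'_b\to F\to0$, so $\sE'$ is again a family. The sheaf $\sE/\sE'$ is $Q$, placed on $\{b\}\times X$. Hence
\[
\deg\sL_\sE-\deg\sL_{\sE'}=\chi([Q]\cdot u),
\]
which is positive by \eqref{eq:RR}.
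\end{proof}

\begin{cor}[Openness]\label{cor:open}
A torsion-free sheaf $F$ of class $c$ and determinant $\Lambda$ is semistable if and only if $\theta(F)\ne0$ for some test pair. In particular, semistability is an open condition in families.
\end{cor}

\begin{proof}
One direction is Corollary~\ref{cor:nonvanishing}. If $F$ is not semistable, apply Lemma~\ref{lem:degree}(ii) to the constant family over $\PP^1$. The result is a family $\sE'$ with general fibre $F$ and $\deg\sL_{\sE'}<0$. By Lemma~\ref{lem:degree}(i), $\theta(F)=0$ for all test pairs.
\end{proof}

\begin{cor}[Langton's theorem]\label{cor:Langton}
Let $B^\circ$ be a dense open subset of a smooth connected projective curve $B$. Every semistable family $\sE^\circ$ over $B^\circ$ extends to a semistable family over $B$.
\end{cor}

\begin{proof}
Being flat with torsion-free fibres, $\sE^\circ$ is torsion-free. So it embeds into $\sV|_{B^\circ\times X}$, where $\sV$ is a sum of sufficiently ample line bundles on $B\times X$. Let $\sE\subset\sV$ be the coherent subsheaf of sections that lie in $\sE^\circ$ over $B^\circ$. It is $B$-flat. A local parameter at $b\in B\setminus B^\circ$ acts injectively on $\sV/\sE$, so $\sE_b$ embeds into $\sV_b$ and is torsion-free. Thus $\sE$ is a family extending $\sE^\circ$.

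By Corollary~\ref{cor:nonvanishing} and Lemma~\ref{lem:degree}(i), every family $\sE$ extending $\sE^\circ$ has $\deg\sL_\sE\ge0$. Choose one of minimal degree. It is semistable by Lemma~\ref{lem:degree}(ii).
\end{proof}

\subsection{Construction of the moduli space}

\subsubsection{Setup}
If there are no semistable sheaves of class $c$ and determinant $\Lambda$, take $M=\emptyset$ and $N=1$. Otherwise, use Theorem~\ref{thm:bounded} to choose $m$ such that all these sheaves are $m$-regular. Let $P$ be their Hilbert polynomial, $V=\C^{P(m)}$, and $\Gamma=\mathrm{PGL}(V)$. Let
\[
R\subset\Quot(V\otimes\sO_X(-m),P)
\]
be the set of semistable quotients $F$ of class $c$ and determinant $\Lambda$ for which $V\to H^0(F(m))$ is bijective. It is locally closed by Corollary~\ref{cor:open}, and we give it the reduced structure. Its $\Gamma$-orbits correspond to the isomorphism classes of these sheaves.

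Recall that the weak normalisation $Y^{wn}\to Y$ of a variety is finite and bijective, and that morphisms from weakly normal varieties to $Y$ lift uniquely to $Y^{wn}$ \cite[Sect.~I.7.2]{Kol96}. A variety that is smooth over a weakly normal one is weakly normal \cite{GrTr80}.

Let $S=R^{wn}$, let $\sF$ be the pullback to $S$ of the universal quotient, and put $\sL=\sL_\sF$. An \emph{orbit} in $S$ is the preimage of an orbit in $R$. We use only two properties of $S$ and $\sF$.
\begin{enumerate}
\item[(S1)] Every orbit is the image of a morphism $\Gamma\to S$.
\item[(S2)] For every $\sE\in\underline M^{\mu ss}(B)$ there are a Zariski-locally trivial $\Gamma$-bundle $\pi\colon\widetilde B\to B$ and a morphism $g\colon\widetilde B\to S$ such that $g^*\sF$ is isomorphic to a twist of $\pi^*\sE$ by a line bundle from $\widetilde B$.
\end{enumerate}
For (S1), lift the orbit map $\Gamma\to R$. For (S2), let $\widetilde B$ be the bundle of frames, taken up to scalars, of the vector bundle $p_*(\sE(m))$. The tautological frame defines a morphism $\widetilde B\to R$, which lifts to $S$ because $\widetilde B$ is weakly normal.

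Consider an open union of orbits in $S$. We call a morphism defined on it \emph{invariant} if it is constant on orbits. We call a section of a line bundle on it \emph{invariant} if its zero set is a union of orbits. The following observation makes linearisations unnecessary.

\begin{lemma}[Invariance from zero sets]\label{lem:invariance}
For regular functions, the two notions of invariance agree.
\end{lemma}

\begin{proof}
The group $\Gamma$ is the complement of the irreducible hypersurface $\det=0$ in $\PP(\mathrm{End}\,V)$, or a point, so its units are constant. By (S1), a function with no zero on an orbit is thus constant on that orbit.
\end{proof}

\subsubsection{Semiampleness}
The sections $\theta_\sF$ of the various test pairs are invariant by Theorem~\ref{thm:theta}(i), and they have no common zero by Corollary~\ref{cor:nonvanishing}. As $S$ is Noetherian, finitely many of them have no common zero. Taking powers, we obtain $\nu>0$ and invariant sections $\theta_0,\dots,\theta_l$ that generate $\sL^{\otimes\nu}$. They define a morphism
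\[
f\colon S\to\PP^l\qquad\text{with}\qquad f^*\sO(1)\cong\sL^{\otimes\nu}.
\]
It is invariant by Lemma~\ref{lem:invariance}, applied to the functions $\theta_i/\theta_j$.

\begin{lemma}[Closed images]\label{lem:closed}
Let $U\subset\PP^l$ be open, let $\rho\colon Y\to U$ be a morphism of varieties, and let $\varphi\colon f^{-1}(U)\to Y$ be an invariant morphism with $\rho\circ\varphi=f$. Then the image of $\varphi$ is closed.
\end{lemma}

\begin{proof}
Let $y$ lie in the closure of the image. Since the image is constructible, there are a smooth connected projective curve $B$, a point $b\in B$, and a morphism $\gamma\colon B^\circ\to f^{-1}(U)$ from a dense open subset of $B$, such that $\varphi\circ\gamma$ extends to $b$ with value $y$.

Extend $\gamma^*\sF$ to a semistable family over $B$ by Corollary~\ref{cor:Langton}. A local section of the bundle in (S2) gives a morphism $\gamma'$ from a neighbourhood of $b$ to $S$, such that $\gamma(t)$ and $\gamma'(t)$ lie in the same orbit whenever both are defined. By invariance and separatedness we get first $f(\gamma'(b))=\rho(y)\in U$, and then $\varphi(\gamma'(b))=y$.
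\end{proof}

\subsubsection{Stein factorisation}
For an invariant morphism $\varphi\colon S\to Y$ to a variety, let $\sA_\varphi\subset\varphi_*\sO_S$ be the subalgebra of invariant functions. It is quasi-coherent. Indeed, let $U\subset Y$ be open and affine, let $s\in\sO(U)$, and let $a$ be an invariant function on $\varphi^{-1}(U_s)$. For $j\gg0$ the function $s^ja$ extends by zero to a regular function on $\varphi^{-1}(U)$, which is again invariant. Hence $\sA_\varphi(U_s)=\sA_\varphi(U)_s$.

\begin{prop}[Finiteness]\label{prop:finite}
The sheaf $\sA_f$ is coherent on $\PP^l$.
\end{prop}

\begin{proof}
Let $U\subset\PP^l$ be open and affine, and let $a\in\sA_f(U)$. By Lemma~\ref{lem:closed}, the image of $(f,a)\colon f^{-1}(U)\to U\times\PP^1$ is closed. It lies in $U\times\mathbb A^1$, so it is proper and affine, hence finite, over $U$. Thus $a$ is integral over $\sO(U)$.

Since $S$ is reduced, $\sA_f(U)$ therefore embeds into the product of the integral closures of $\sO(U)$ in the function fields $\C(S_i)$ of the irreducible components $S_i$ of $f^{-1}(U)$. The image of $\sO(U)$ in $\C(S_i)$ is a finitely generated domain, and the algebraic closure of its fraction field in $\C(S_i)$ is a finite extension. By Noether's finiteness theorem, each of the integral closures is a finite $\sO(U)$-module. Hence so is $\sA_f(U)$.
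\end{proof}

\begin{defi}[The moduli space]
Let $M=\mathrm{Spec}_{\PP^l}\,\sA_f$, and let $\Phi\colon S\to M$ be the invariant morphism given by the inclusion $\sA_f\subset f_*\sO_S$.
\end{defi}

The scheme $M$ is reduced and finite over $\PP^l$, so it is a projective variety. The morphism $\Phi$ is dominant, and hence surjective by Lemma~\ref{lem:closed}. Moreover,
\begin{equation}\label{eq:OM}
\sO_M=\sA_\Phi,
\end{equation}
since these quasi-coherent sheaves have the same sections over the preimage of each affine open subset of $\PP^l$.

\subsection{Universal properties}

\begin{lemma}[Descent]\label{lem:descent}
For every line bundle $A$ on $M$, each invariant section of $\Phi^*A$ is the pullback of a unique section of $A$. In particular, $\Phi^*\colon\Pic(M)\to\Pic(S)$ is injective.
\end{lemma}

\begin{proof}
The first claim is local on $M$, and for trivial $A$ it follows from Lemma~\ref{lem:invariance} and \eqref{eq:OM}. A nowhere vanishing section of $\Phi^*A$ is invariant. So it comes from a section of $A$, which vanishes nowhere because $\Phi$ is surjective.
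\end{proof}

\begin{proof}[Proof of the Main Theorem]
\emph{Step 1: weak normality.} Let $\eta\colon M^{wn}\to M$ be the weak normalisation. As $S$ is weakly normal, $\Phi$ lifts to $M^{wn}$. The lift is invariant and surjective, because $\eta$ is bijective. Hence $\sO_M\subset\eta_*\sO_{M^{wn}}\subset\sA_\Phi$, and the finite morphism $\eta$ is an isomorphism by \eqref{eq:OM}.

\emph{Step 2: the polarisation.} The subgroup
\[
I=\{j\in\mathbb Z\mid\sL^{\otimes j}\in\Phi^*\Pic(M)\}
\]
of $\mathbb Z$ contains $\nu$. Let $N$ be its positive generator, and define $\sO_M(1)$ by $\Phi^*\sO_M(1)\cong\sL^{\otimes N}$. By Lemma~\ref{lem:descent}, $\sO_M(\nu/N)$ is the pullback of $\sO(1)$ under the finite morphism $M\to\PP^l$. Therefore $\sO_M(1)$ is ample.

\emph{Step 3: property \textup{(1)}.} For $\sE\in\underline M^{\mu ss}(B)$ and $b\in B$, put $\Phi_\sE(b)=\Phi(s)$, where $s\in S$ is any point with $\sF_s\cong\sE_b$. In the notation of (S2) we have $\Phi_\sE\circ\pi=\Phi\circ g$. Since $\pi$ has local sections, $\Phi_\sE$ is a morphism. Its values depend only on the fibres of $\sE$, so $\sE\mapsto\Phi_\sE$ is a natural transformation. Furthermore, by Section~\ref{subsect:det},
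\[
\pi^*\Phi_\sE^*\sO_M(1)\cong g^*\sL^{\otimes N}\cong\pi^*\sL_\sE^{\otimes N}.
\]
Over a small open set $U\subset B$, this isomorphism is given by a unit on $U\times\Gamma$. Units on $\Gamma$ are constant, so the isomorphism descends to $B$. This proves (1).

\emph{Step 4: property \textup{(2)}.} By naturality, $\Phi'_\sE(b)$ depends only on the isomorphism class of $\sE_b$. Hence $\Phi'=\Phi'_\sF\colon S\to M'$ is invariant, and the conditions $\psi\circ\Phi_\sE=\Phi'_\sE$ for all $\sE$ amount to the single condition $\psi\circ\Phi=\Phi'$. As $\Phi$ is surjective and $M$ is reduced, at most one $\psi$ satisfies it.

Choose a multiple $d$ of $N$ and sections $\sigma_0,\dots,\sigma_j$ of $\sO_{M'}(d)$ that embed $M'$ into $\PP^j$. Their pullbacks under $\Phi'$ are invariant sections of
\[
\sL^{\otimes dN'}\cong\Phi^*\sO_M(dN'/N).
\]
By Lemma~\ref{lem:descent} they descend to $M$, where they have no common zero. They define a morphism $\psi\colon M\to\PP^j$ with $\psi\circ\Phi=\Phi'$, which factors through $M'$ because $\Phi$ is surjective and $M$ is reduced. Now $\Phi^*\psi^*\sO_{M'}(1)\cong\sL^{\otimes N'}$. Thus $N'\in I$, that is, $N$ divides $N'$. The injectivity of $\Phi^*$ gives $\psi^*\sO_{M'}(1)\cong\sO_M(N'/N)$.

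\emph{Step 5: uniqueness.} If two triples satisfy (1) and (2), then their integers divide each other and so are equal. The morphisms between them provided by (2) preserve the polarisations, and they are mutually inverse by the uniqueness in (2).
\end{proof}

\begin{rem}[Reduced parameter spaces]\label{rem:reduced}
Define $\underline M^{\mu ss}$ on all varieties, and take $S=R$ instead of $R^{wn}$. Then (S1) and (S2) hold with no lifting required, and the proof applies unchanged once Step~1 is omitted. So the Main Theorem remains true if the words ``weakly normal'' are deleted for both $B$ and $M$. We make no claim about non-reduced parameter spaces.
\end{rem}

\end{document}
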